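\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Po}{\mathbb P}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Thin Sidon bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how few elements a Sidon basis can have. First we show that every large cyclic group $\Z_N$ has a Sidon basis of order $3$ with $O(N^{1/3})$ elements.

Next we construct, for every real $\kappa>3$, a Sidon basis of order $\kappa$ of the positive integers with counting function $O(x^{1/\kappa})$. This covers the orders $3+\varepsilon$ introduced by Cilleruelo and all integer orders from $4$ on. Both bounds are optimal up to the constant.

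Finally we construct a Sidon basis of order $3$ with counting function $O((x\log x)^{1/3})$.
\end{abstract}

\maketitle

\section{Introduction}

A subset $A$ of an abelian group is a Sidon set if $a+b=c+d$ with $a,b,c,d\in A$ forces $\{a,b\}=\{c,d\}$. Erd\H os, S\'ark\"ozy and S\'os \cite{ESS} asked for a Sidon sequence that is an asymptotic basis of order $3$. To measure progress on this question, Cilleruelo \cite{C} introduced bases of fractional order.

\begin{defn}
Let $h$ be a positive integer and $0<\varepsilon\le1$. A sequence $A$ of positive integers is an asymptotic basis of order $h+\varepsilon$ if every large $n$ has a representation
$$n=a_1+\dots+a_{h+1},\qquad a_i\in A,\qquad a_{h+1}\le n^{\varepsilon}.$$
If $A$ is also a Sidon set, we call it a Sidon basis of order $h+\varepsilon$.
\end{defn}

For $\varepsilon=1$ this is the usual notion. The counting function of such a basis satisfies $A(x)^hA(x^\varepsilon)\ge x-O(1)$. Hence a basis of order $\kappa$ cannot have $A(x)=o(x^{1/\kappa})$, and it is called \emph{thin} when $A(x)\ll x^{1/\kappa}$. Thin bases of integer order go back to Raikov \cite{Ra}, St\"ohr \cite{St} and Cassels \cite{Ca}. Their examples are built from digit sets and progressions, and have many repeated sums. We show that a thin basis need not have any.

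We begin with the modular problem. Cilleruelo \cite[Theorem 1.1]{C} found a Sidon basis of order $3$ in every large cyclic group $\Z_N$. It has about $\sqrt N$ elements, while counting only requires $\gg N^{1/3}$.

\begin{thm}\label{T1}
For every large $N$ there is a Sidon set $S\subset\Z_N$ with $S+S+S=\Z_N$ and $|S|\ll N^{1/3}$.
\end{thm}

Our main result is the optimal form, as regards size, of Cilleruelo's theorem that Sidon bases of order $3+\varepsilon$ exist \cite[Theorem 1.3]{C}.

\begin{thm}\label{T2}
For every real $\kappa>3$ there is a Sidon basis $A$ of order $\kappa$ with $A(x)\ll x^{1/\kappa}$. In particular there are thin Sidon bases of order $3+\varepsilon$ for every $\varepsilon>0$, and of every integer order at least $4$.
\end{thm}

At the endpoint we lose a power of a logarithm.

\begin{thm}\label{T3}
There is a Sidon basis $A$ of order $3$ with $A(x)\ll(x\log x)^{1/3}$.
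\end{thm}

We have not been able to decide whether an infinite Sidon basis of order $3$ can be thin.

Let us recall the earlier work. Sidon bases of orders $7$, $5$ and $4$ are due to Deshouillers and Plagne \cite{DP}, Kiss \cite{K}, and Kiss, Rozgonyi and S\'andor \cite{KRS}. Pilatte \cite{P} reached order $3$, and Niu \cite{N} reached order $3-\eta$ for $\eta<0.0527$. The constructions in \cite{C,P,N} all exceed the counting bound by a power of $x$. The argument of \cite{C} needs a counting exponent larger than $1/(3+\varepsilon)$, and those of \cite{P,N} give $A(x)=x^{c+o(1)}$ with a fixed $c>1/3$.

When elements are chosen independently at random, an integer near $x$ needs about $\log x$ expected representations if no integer is to be missed. A thin basis has boundedly many on average, so Theorems \ref{T1} and \ref{T2} need exact constructions. We use boundedly many parabolas modulo a prime at each scale, as Ruzsa \cite{R1} did for bases of order $2$. The difficulty lies in the carries that appear on passing to the integers. Ruzsa absorbs them by taking several translates of each parabola, which the Sidon property forbids.

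We use instead many \emph{different} triples of parabolas, arranged so that the solutions in all the triples are governed by the same few residues. The number of possible carry patterns is then small, and independent of the prime. One random translation of each parabola takes care of all the patterns.

In \S2 we prepare the tools. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in \S3, \S4 and \S5. Two probabilistic estimates are postponed to \S6.

\subsection{General notation}
We write $[x]_q$ for the least nonnegative residue of $x$ modulo $q$, and $A(x)=|A\cap[1,x]|$. Intervals are intervals of integers unless the context says otherwise. The symbols $\ll,\gg,\asymp,O$ have their usual meaning.

\section{Two tools: tags and carries}

\subsection{Tags}
As in the modular trick of \cite{C}, we place our sets in residue classes that form a Sidon set. We call these residues \emph{tags}. The following set is due to Ruzsa \cite{R2}, and the count of representations is in the proof of \cite[Theorem 2.1]{C}.

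\begin{lem}\label{tags}
Let $q$ be a large prime and $T=q(q-1)$. There is a Sidon set of $q-1$ elements in $\Z_T$ such that every residue is the sum of at least $q/7$ pairwise disjoint three-element subsets of it.
\end{lem}

\begin{proof}
Take $\{(x,x):x\in\F_q^*\}$ in $\F_q^*\times\F_q\cong\Z_T$. It is Sidon because a pair is determined by its product and its sum. For $a\ne0$ the system $xyz=a$, $x+y+z=b$ has
$$\sum_{z\ne0}\Big(1+\Big(\frac{z^2(b-z)^2-4az}{q}\Big)\Big)=q+O(\sqrt q)$$
solutions, by Weil's bound; the quartic has a simple zero at $0$. At most $9$ solutions have a repeated coordinate. Distinct triples with the same sum are disjoint by the Sidon property.
\end{proof}

\subsection{Counting carries}
Fix $B\ge2$ and an index set $I$ with $|I|\le B$.

\begin{defn}
A set $\mathcal V\subset\Z^I$ is $d$-tame if it is covered by at most $B^d$ sets $\Lambda\Z^d$, where each $\Lambda$ is an integer $I\times d$ matrix with entries of absolute value at most $B^d$. We say tame when $d$ is bounded by an absolute constant. A variable vector is tame if its set of values is tame.
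\end{defn}

Tameness is preserved by adding two vectors, by multiplying by a fixed integer \emph{of any size}, and by multiplying the coordinates by fixed integers of size at most $B$. A vector with bounded entries that takes $B^{O(1)}$ values is tame.

\begin{lem}\label{carry}
Let $q$ be any positive integer.
\begin{itemize}
\item[i)] If $(v_i)$ is tame, then $([v_i]_q)$ is tame and $(\lfloor10[v_i]_q/q\rfloor)$ takes $B^{O(1)}$ values.
\item[ii)] Let $(a_i),(b_i),(c_i)$ be tame, with $a_i+b_i+c_i\equiv n\pmod q$ for all $i$, where $n$ may vary. Then the vector of carries $([a_i]_q+[b_i]_q+[c_i]_q-[n]_q)/q$ takes $B^{O(1)}$ values.
\end{itemize}
The constants do not depend on $q$.
\end{lem}

\begin{proof}
Fix one of the matrices $\Lambda$. Modulo $q$ we have $v\equiv\Lambda y$ with $y\in[0,q)^d$. The integers $k_i=\lfloor10(\Lambda y)_i/q\rfloor$ are determined by the position of $\xi=y/q$ relative to the real hyperplanes
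$$10(\Lambda\xi)_i=k,\qquad i\in I,\quad |k|\le10dB^d.$$
An arrangement of $s$ hyperplanes in $\mathbb R^d$ has at most $(2s+1)^d$ faces of all dimensions. So $(k_i)$ takes $B^{O(1)}$ values. Now i) follows from
$$[v_i]_q=(\Lambda y)_i-q\lfloor k_i/10\rfloor,\qquad \lfloor10[v_i]_q/q\rfloor=[k_i]_{10},$$
where in the first formula we regard $q$ as one more coordinate of $y$.

For ii), a carry is an integer. It is therefore determined once we know in which tenth of $[0,q)$ each of the four residues lies.
\end{proof}

We shall take union bounds over these patterns, in the manner of the $\varepsilon$-net theorem of Haussler and Welzl \cite{HW}.

\section{The modular version}

\subsection{Shapes}
We work with two types of weights and binary forms:
$$\begin{array}{lll}
\text{type I:}&(w_1,w_2,w_3)=(1,1,-1),&F(s,t)=st,\\
\text{type II:}&(w_1,w_2,w_3)=(-1,-1,3),&F(s,t)=s^2+st+t^2.
\end{array}$$
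In both cases $\sum w_i=1$ and
\begin{equation}\label{id}
\sum w_i\xi_i^2-\Big(\sum w_i\xi_i\Big)^2=-2F(\xi_1-\xi_3,\xi_2-\xi_3).
\end{equation}

Let $k$ be a large absolute constant, to be fixed later. Put $\Pi=7(273\cdot307)^k$ and $B=3\Pi$. Let $\omega=e^{2\pi i/3}$. The numbers $\alpha=1+17\omega$ and $\beta=1-17\omega$ have norms $273=3\cdot7\cdot13$ and $307$. For $0\le a,b\le k$ we obtain solutions of $F(s,t)=\Pi$ from
$$\begin{array}{ll}
\text{type I:}& s=273^a307^b,\quad t=\Pi/s,\\
\text{type II:}& s-t\omega=(1-2\omega)\alpha^a\bar\alpha^{k-a}\beta^b\bar\beta^{k-b}.
\end{array}$$
Each list has $(k+1)^2$ distinct members. For type II this is seen from the valuations at the primes above $7$ and $307$. Modulo $17$ we have $(s,t)\equiv(1,7)$ in type I and $(s,t)\equiv(1,2)$ in type II.

To each solution we attach a \emph{shape} $(\mu_1,\mu_2,\mu_3)$. It is $(-t,-s,-s-t)$ in type I and $(2s+t,s+2t,s+t)$ in type II. Thus
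$$\mu_1-\mu_3=s,\qquad\mu_2-\mu_3=t,\qquad\sum w_i\mu_i=0,\qquad|\mu_i|\le B.$$
Modulo $17$ the shapes are $(10,16,9)$ and $(4,5,3)$ respectively. We call these six distinct residues \emph{colours}, and give each colour the weight $w_i$ of its position.

A line meets the conic $F=\Pi$ at most twice, so a shape shares an entry with at most three others. For each type we retain a family of at least $k^2/4$ pairwise disjoint shapes.

\subsection{The parabolas}
Let $p>8B$ be a prime with $p\equiv2\pmod3$. Then $-3$ is not a square modulo $p$, and $\F_{p^2}=\F_p(\iota)$ with $\iota^2=-3$. Let $\mathcal M$ be the set of $m\in[-2B,2B]$ whose residue modulo $17$ is a colour. For $m\in\mathcal M$ with colour of weight $w$, and for $x\in\F_p$, put
$$v(m,x)=\big(wm,\ [wx]_p,\ [2wmx]_p,\ [w(x^2-3m^2)]_p\big)\in\Z^4.$$
Modulo $p$ these are the components of $w\xi$ and $w\xi^2$, where $\xi=x+m\iota$.

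\begin{lem}\label{msidon}
Let $v_i=v(m_i,x_i)$ satisfy $v_1+v_2=v_3+v_4$. Suppose that $m_1,m_3$ have the same colour and that $m_2,m_4$ have the same colour. Then $\{(m_1,x_1),(m_2,x_2)\}=\{(m_3,x_3),(m_4,x_4)\}$.
\end{lem}

\begin{proof}
If $w,w'$ are the two weights, then
$$w(\xi_1-\xi_3)=w'(\xi_4-\xi_2),\qquad w(\xi_1^2-\xi_3^2)=w'(\xi_4^2-\xi_2^2).$$
If $\xi_1=\xi_3$, then $\xi_2=\xi_4$. Otherwise $\xi_1+\xi_3=\xi_2+\xi_4$, and so $m_1+m_3=m_2+m_4$ because $p>8B$. Reducing modulo $17$ shows that the two colours agree. Hence $w=w'$, which gives $\xi_1=\xi_4$ and $\xi_2=\xi_3$. Finally, $\xi$ determines $(m,x)$.
\end{proof}

\begin{lem}\label{msolve}
Let $\sigma\in17\Z\cap[0,B)$ and $n_1,n_2,n_3\in\Z$. There are a type and $\lambda,\lambda'\in\F_p$ such that, for every shape of that type,
$$\sum_{i=1}^3v(\sigma+\mu_i,x_i)\in(\sigma,n_1,n_2,n_3)+\{0\}\times p\Z^3.$$
Here $x_i=n_1+a_i\lambda+b_i\lambda'$, with integers $a_i,b_i=O(B)$ that depend only on the shape.
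\end{lem}

\begin{proof}
The first coordinate is $\sum w_i(\sigma+\mu_i)=\sigma$. Put $u=(s,t)$. Let $u'=(s,-t)$ and $D=-1$ in type I, and let $u'=(s+2t,-2s-t)$ and $D=3$ in type II. In both cases $F(Xu+Yu')=\Pi(X^2+DY^2)$ identically. Define the $x_i$ by
$$(x_1-x_3,x_2-x_3)=\lambda u+\lambda'u',\qquad\sum w_ix_i=n_1.$$
They have the stated form. By \eqref{id}, the remaining requirement $\sum w_i\xi_i^2=n_3+n_2\iota$ reads
$$(\lambda+\iota)^2+D\lambda'^2=\frac{(n_1+\sigma\iota)^2-n_3-n_2\iota}{2\Pi}.$$
This equation does not involve the shape. The coefficient of $\iota$ determines $\lambda$, and then $D\lambda'^2$ has to equal a given element of $\F_p$. The ratio of the two values of $D$ is the nonsquare $-3$, so one of the types admits a solution.
\end{proof}

\subsection{End of the proof of Theorem \ref{T1}}
A \emph{label} consists of a colour and a vector
$$\tau=(\tau',\tau'',\tau_1,\tau_2,\tau_3)\in[0,16]\times[0,24]\times[-2,1]^2\times[0,10].$$
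It has the associated translation $\bar\tau=(\tau'+B\tau'',p\tau_1,p\tau_2,p\tau_3)$. The number $L$ of labels is absolute.

Take tags in $[0,T)$ from Lemma \ref{tags}. Each residue $\rho$ has a representative $s(\rho)\in[0,3T)$ that is the exact sum of at least $q/21$ disjoint triples of tags. Label the tags independently at random, with $q$ so large that $TL^3(1-L^{-3})^{q/21}<1$. We obtain a labelling in which each $s(\rho)$ is a sum of three tags with any three prescribed labels. We fix it, noting that $T$ does not depend on $k$ or $p$.

Put $r=25B$ and $\Phi(y_0,y_1,y_2,y_3)=y_0+r(y_1+2py_2+4p^2y_3)$. For each $m\in\mathcal M$ choose independently a uniformly random tag $t_m$ among those with the colour of $m$. Let
$$S=\big\{t_m+T\,\Phi\big(v(m,x)+\bar\tau(t_m)\big):\ m\in\mathcal M,\ x\in\F_p\big\}.$$

This is always a Sidon set of integers. Indeed, in a repeated sum the tags on the two sides match. So the colours match, the translations cancel, and $\Phi(v_1+v_2-v_3-v_4)=0$. The first coordinate of this vector has size at most $24B<r$ and the others have size less than $2p$. Hence the vector vanishes, and Lemma \ref{msidon} applies.

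Put $U=4rp^3T$ and let $4U\le n\le30U$. Write
$$n=s([n]_T)+T\,\Phi(n_0,n_1,n_2,n_3),$$
with $0\le n_0<r$, $0\le n_1,n_2<2p$ and $3p\le n_3\le30p$. Write also $n_0=\sigma+\tau'+B\tau''$, with $\sigma\in17\Z\cap[0,B)$ and $\tau',\tau''$ in the ranges above. By Lemma \ref{msolve}, for every shape of a suitable type,
$$(n_0,n_1,n_2,n_3)-\sum_iv(\sigma+\mu_i,x_i)=(\tau'+B\tau'',pc_1,pc_2,pc_3),$$
where $c_1,c_2\in[-2,1]$ and $c_3\in[0,30]$. The right side is a sum of three translations. Choose, by a fixed rule, three tags with these translations, with the colours of the $\mu_i$, and with sum $s([n]_T)$. If the three numbers $\sigma+\mu_i$ received these tags, then $n\in S+S+S$. This has probability at least $T^{-3}$, independently for the different shapes. So all shapes fail with probability at most $\exp(-k^2/(4T^3))$.

The event that all shapes fail depends on $n$ only through $[n]_T$, $n_0$, the type, and the lists of $c_1,c_2,c_3$ indexed by the shapes. Fix $\sigma$ and the type. Before reduction modulo $p$, the coordinates of $v(\sigma+\mu_i,x_i)$ are polynomials of degree at most $2$ in integer representatives of $n_1,\lambda,\lambda'$, with coefficients $O(B^2)$. They are therefore tame as vectors indexed by the shapes. By Lemma \ref{carry} there are only $B^{O(1)}=e^{O(k)}$ different events, with absolute constants. For a large absolute $k$, some choice of tags avoids them all. Then $S+S+S\supset[4U,30U]$.

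Given a large $N$, the prime number theorem for progressions provides $p\equiv2\pmod 3$ with $23U\le N\le26U$. The set $S$ lies in an interval of length $11U+O(U/p)<N/2$, so it is Sidon modulo $N$. Its threefold sums cover $\Z_N$, and $|S|\le(4B+1)p\ll N^{1/3}$. \qed

\section{Thin Sidon bases of order $h+\varepsilon$}

\subsection{Strategy of the proof of Theorem \ref{T2}}
Write $\kappa=h+\varepsilon$ with $h\ge3$ and $0<\varepsilon\le1$. Put
$$\gamma=1/\kappa,\qquad\delta=1-3\gamma=(h-3+\varepsilon)\gamma>0.$$
For each $j\ge j_0$ we build a \emph{level} of $O(2^{\gamma j})$ integers of size about $2^j$. Its threefold sums will cover a dense, structured part of one residue class to a modulus $G_j\asymp2^{\delta j}$. The union $A_0$ of the levels will be Sidon. We then add further elements greedily, so that subtracting $h-2$ of them moves any large $n$ into the covered set.

We choose large constants in the order $K$, then $J$ and $Q$, then $L$, $R$ and $j_0$. Implied constants may depend on $\kappa,K,J,Q,L,R$ unless we say otherwise. They never depend on $j_0$.

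\subsection{One level}
Let $p$ be a large prime, let $M$ be a positive integer, and let $\theta_1,\theta_2\in\Z$. Put $\psi(y,z,v)=\theta_1y+\theta_2z+Rv$ and
$$H=\lfloor p/(100K^2)\rfloor,\qquad s=(K+2)H,\qquad u_0=\lfloor p/4\rfloor.$$
For $1\le m\le K$ consider the parabolas
\begin{gather*}
P_m(x)=(x,\,m(x-s),\,[x^2]_p),\qquad P'_m(y)=(y,\,m(y-u_0),\,[-y^2]_p),\\
P''(z)=(0,\,z,\,[z^2]_p).
\end{gather*}
The first two coordinates of a point form its \emph{horizontal part}. Each $m$ receives a label $(i,\mu,\lambda)\in[0,9]\times[-3,0]\times[1,160h]$. With $I_i=\{x:\lfloor10x/p\rfloor=i\}$, we define $3K$ \emph{pieces}:
\begin{align*}
X_m&=\{[\psi(P_m(x))+Rp\mu]_M+\lambda M:\ x\in I_i\},\\
Y_m&=\{[\psi(P'_m(y))]_M+M:\ y\in[u_0,u_0+H]-I_i\},\\
Z_m&=\{[\psi(P''(z))]_M+M:\ ms\le z<(m+1)s\}.
\end{align*}
Note that $(K+1)s<p$. Finally put $b_0=\psi(u_0+\lfloor H/2\rfloor,KH+\lfloor H/2\rfloor,0)$ and
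$$W=\{\psi(y,z,v):\ |y|,|z|\le H/5,\ |v|\le p/4\}+M\Z.$$

\begin{prop}\label{cover}
There is $K$, depending only on $h$, with the following property. For all large $p$ and all $M,R,\theta_1,\theta_2$, the labels can be chosen so that every $b\in(b_0+W-W)\cap[5M,160hM]$ lies in $X_m+Y_m+Z_m$ for some $m$.
\end{prop}

\begin{proof}
For such $b$ we have $b\equiv\psi(u,w,v)\pmod M$ with
$$u_0\le u\le u_0+H,\qquad KH\le w\le(K+1)H,\qquad|v|<p.$$
For each $m$ put
$$z_m=w-m(u-u_0-s),\qquad x_m=[(2u)^{-1}(v+u^2-z_m^2)]_p,\qquad y_m=u-x_m,$$
with the inverse taken modulo $p$. Then $ms\le z_m<(m+1)s$ and $x_m^2-y_m^2+z_m^2\equiv v\pmod p$. Hence
$$P_m(x_m)+P'_m(y_m)+P''(z_m)+(0,0,p\mu_m)=(u,w,v)$$
for some $\mu_m\in[-3,0]$. Consequently
$$b=[\psi(P_m(x_m))+Rp\mu_m]_M+[\psi(P'_m(y_m))]_M+[\psi(P''(z_m))]_M+(\lambda_m+2)M$$
for some $\lambda_m\in[1,160h]$. Let $i_m=\lfloor10x_m/p\rfloor$. If some $m$ has the label $(i_m,\mu_m,\lambda_m)$, then $b$ is represented.

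We apply Lemma \ref{carry} with $I=[1,K]$ and $B=K$. Integer polynomials in $m$ of bounded degree form a tame set. The number $z_m$ is such a polynomial, and $x_m$, $[x_m^2]_p$, $[-y_m^2]_p$, $[z_m^2]_p$ are reductions modulo $p$ of such polynomials. So these vectors and $(y_m)$ are tame, while $(i_m)$ and $(\mu_m)$ take $K^{O(1)}$ values. It follows that the three vectors reduced modulo $M$ in the last display are tame. The lemma with modulus $M$ shows that $(\lambda_m)$ takes at most $hK^{O(1)}$ values.

Thus, as $b$ varies, the list $(i_m,\mu_m,\lambda_m)_{m\le K}$ takes at most $hK^{O(1)}$ values, with an absolute exponent. Independent uniform labels disagree with a given list at every $m$ with probability $(1-1/(6400h))^K$. For large $K$ the union bound is less than $1$.
\end{proof}

\subsection{Putting the levels together}
Let $J$ be a multiple of $6$. The \emph{type} of a piece at level $j$ consists of its name ($X_m$, $Y_m$ or $Z_m$) and the residue $[j]_J$. The types fall into $KJ$ triples, according to $m$ and $[j]_J$.

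We first assign to the types distinct positive integers $t'$ that form a Sidon set, such that all the triples have the same sum $D$. To do so, choose two members of each triple independently and uniformly in $[n_0,2n_0]$, and take $D=5n_0$. A nontrivial Sidon relation has a nonzero coefficient vector with sum $0$ and $\ell^1$-norm at most $4$. Such a vector is not constant on every triple, so the relation holds with probability at most $1/n_0$. Hence $n_0=2(3KJ)^4$ suffices.

For a piece at level $j$, put $f=[j]_3$ and define its tag to be $t=t'+10^{f+1}D$. The tags of a triple have sum $s_f=D+3\cdot10^{f+1}D$. Let $T=10^4D$ and $Q=T+1$. The tags of the types are distinct, lie in $(0,T/2)$, and form a Sidon set modulo $T$. Call a residue modulo $T$ \emph{good} if it is not of the form $t_1+t_2-t_3$ with tags $t_1,t_2,t_3$.

\begin{lem}\label{good}
For every integer $n$, one of $n-s_0$, $n-s_1$, $n-s_2$ is good.
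\end{lem}

\begin{proof}
A number $s_f+t_1+t_2-t_3$ equals $10D(c_0+10c_1+100c_2)+d$, where
$$0<d<3D,\qquad -1\le c_0,c_1,c_2\le5,\qquad c_0+c_1+c_2=4,\qquad c_f\ge2.$$
These numbers lie in an interval shorter than $T$, so the residue modulo $T$ determines $(c_0,c_1,c_2)$. The inequality $c_f\ge2$ cannot hold for all three $f$.
\end{proof}

Put $\nu_j=\lfloor\delta j/\log_2Q\rfloor$ and $G_j=TQ^{\nu_j+1}$. Choose primes $M_j$ and $p_j$ with
$$2^j\le G_jM_j\le2^{j+1},\qquad Lp_j^3\le M_j\le8Lp_j^3.$$
Level $j$ is obtained from the pieces with $p=p_j$ and $M=M_j$, by replacing each element $b$ of a piece of tag $t$ with
$$a=Q^{\nu_j}t+G_jb.$$
Then $a\equiv t\pmod T$, and the lowest nonzero digit of $a$ in base $Q$ is $t$, in position $\nu_j$. Also $2^j\le a\le2^{j+C_0}$, where $C_0$ depends only on $h$. Since $Q$ is bounded by a polynomial in $KJ$, we can fix $J$ so that
\begin{equation}\label{J}
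J>2C_0+4,\qquad \nu_{j+J/2}>\nu_j\quad\text{for all }j.
\end{equation}

It remains to choose $\theta=(\theta_1,\theta_2)$ at each level. At level $j$ let
\begin{align*}
\mathcal E_j&=\{(d,md),\ (0,d):\ 0<|d|<p_j,\ 1\le m\le K\},\\
\mathcal D_j&=\big(\{\psi(e,v):e\in\mathcal E_j,\ |v|<p_j\}+M_j\Z\big)\cap(-M_j,M_j).
\end{align*}
Whatever the labels are, $G_j\mathcal D_j$ contains all nonzero differences between elements of level $j$ that come from the same piece. We write $W_j$ for the set $W$ of level $j$. The next lemma is proved in \S6.

\begin{lem}\label{theta}
For suitable $L,R,j_0$ we can choose $\theta$ and the labels at all levels $j\ge j_0$ so that the conclusion of Proposition \ref{cover} holds, and moreover:
\begin{itemize}
\item[a)] $W_j+[0,R)=\Z$;
\item[b)] $\psi(e-e',v)\not\equiv0\pmod{M_j}$ for distinct $e,e'\in\mathcal E_j$ and $|v|\le2p_j$;
\item[c)] $G_j\mathcal D_j\cap G_i\mathcal D_i=\emptyset$ for $j_0\le i<j$;
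\item[d)] for $Y\ge2$, the union $A_0$ of the levels has $O(Y^{2\gamma}\log^2Y)$ pairs $a,a'$ with $0<|a-a'|\le Y$.
\end{itemize}
\end{lem}

Since $p_j\asymp2^{\gamma j}$, we have $A_0(x)\ll x^\gamma$.

\begin{prop}
The set $A_0$ is Sidon.
\end{prop}

\begin{proof}
Let $a_1+a_2=a_3+a_4$, with $a_l$ at level $j_l$. Reducing modulo $T$, we may assume that $a_1,a_3$ have the same type, and that so do $a_2,a_4$.

Suppose that $j_1\ne j_3$ or $j_2\ne j_4$. By symmetry we may take $j_1\ge j_3+J$. Then $a_4>a_1/2$, so $j_4\ge j_1-C_0-1\ge j_3+J/2$. By \eqref{J}, both $a_1$ and $a_4$ are divisible by $Q^{\nu_{j_3}+1}$. Hence $a_2$ and $a_3$ have the same lowest nonzero digit, in the same position. They therefore have the same type, and $j_2=j_3$ by \eqref{J}. Now $a_1,a_4$ have the same type and $|a_1-a_4|\le2^{j_3+C_0}\le a_1/2$, which forces $j_1=j_4$.

After exchanging $a_3$ and $a_4$ if necessary, we may thus assume that $a_1,a_3$ come from one piece of one level, and likewise $a_2,a_4$. Suppose that $a_1-a_3=a_4-a_2\ne0$. By c), the two levels coincide. Let $(e,v)$ and $(e',v')$ be the corresponding differences of points on the parabolas. By b), $e=e'$. Then $R(v-v')\equiv0\pmod M$, and so $v=v'$.

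As $e=e'$, either both pieces are among $X_m,Y_m$ for a single $m$, or both are among $Z_1,\dots,Z_K$. The two parameter differences are the same number $d$, with $0<|d|<p$. Modulo $p$, the slope $v/d$ equals $x+x'$, $-(y+y')$ or $z+z'$, according to the parabola. For parameters $x,x'$ of $X_m$ and $y,y'$ of $Y_m$ we have
$$0<2u_0-p/5\le x+x'+y+y'\le2u_0+p/5+2H<p,$$
so these two pieces have no slope in common. Hence all four points lie on one parabola. The two pairs of parameters have the same difference and the same sum modulo $p$, and they lie in an interval shorter than $p$. Thus $a_1=a_4$ and $a_2=a_3$.
\end{proof}

\subsection{The remaining summands}
Put $r=h-2$ and fix an integer $g$ that is good modulo $T$. For each level $j$ choose moduli $D_1\mid D_2\mid\dots\mid D_r=G_j$, all of the form $TQ^\nu$, with $D_l\asymp2^{\gamma j(\varepsilon+l-1)}$. A class modulo $D_1$ is \emph{admissible} if it is good modulo $T$. For $l\ge2$, a class modulo $D_l$ is admissible if it is congruent to $g$ modulo $D_{l-1}$. All admissible classes are good.

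We construct a \emph{batch} $E_{j,l}\subset[X,2X]$, where $X=2^{\varepsilon j-1}$ for $l=1$ and $X=2^j$ for $l\ge2$. For $l<r$ it has one element in each admissible class modulo $D_l$. For $l=r$ it has one element in each of the sets
$$c+G_j(\rho+W_j),\qquad 0\le\rho<R,\quad c\in[0,G_j)\text{ admissible}.$$
Every batch has $O(X^\gamma)$ elements. So the union $A$ of $A_0$ and all the batches satisfies $A(x)\ll x^\gamma$.

\begin{prop}
If $j_0$ is large, the batches can be chosen so that $A$ is Sidon.
\end{prop}

\begin{proof}
We add one element at a time, treating the batches in increasing order of $X$. Let $E\subset[1,2X]$ be the set added so far, and suppose that $A'=A_0\cup E$ is Sidon. A candidate $x$ is forbidden only if $x\in A'$, or $2x=a+b$, or $x+a=b+c$, with $a,b,c\in A'$. The first two conditions exclude $O(X^{2\gamma})$ values.

Consider the third condition, with $x\notin A'$. Since $x$ is good, one of $a,b,c$ belongs to $E$. If $a\in E$, or if $b,c\in E$, then all three are at most $4X$. Otherwise we may take $b\in E$ and $a,c\in A_0$, and then $0<|a-c|\le2X$. By Lemma \ref{theta} d), in all cases the triple consists of an element of $E$ and one of $O(X^{2\gamma}\log^2X)$ pairs.

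Suppose that $l<r$, so that $\gamma<1/4$. There are $O(X^{3\gamma}\log^2X)$ forbidden values in total. The number of candidates is $\gg X^{1-\gamma}$ if $l=1$, and $\gg X^{4\gamma}$ otherwise. So a candidate survives.

Suppose that $l=r$. By Lemma \ref{theta} a), any $R$ consecutive integers include an element of $W_j$. So there are $\gg X/G_j$ candidates. This is $\gg X^{1-\gamma}$ if $r=1$, and $\gg X^{3\gamma}$ otherwise. All the candidates lie in one class modulo $G_j$.

Each of the $O(\log X)$ batches begun so far has modulus $O(G_j)$. Indeed, it either belongs to a level at most $j$, or has modulus $O(X^\gamma)$, and $X^\gamma\ll G_j$. The moduli are totally ordered by divisibility, so $E$ has $O(\log X)$ elements in any class modulo $G_j$. Hence only $O(X^{2\gamma}\log^3X)$ candidates are forbidden. Since $\gamma<1/3$, a candidate survives.
\end{proof}

\subsection{End of the proof of Theorem \ref{T2}}
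Let $n$ be large. Three consecutive $j$ satisfy $20h2^j\le n<160h2^j$. By Lemma \ref{good} we can choose one for which $n-s_f-(r-1)g$ is good, where $f=[j]_3$. Put $n'=n-Q^{\nu_j}s_f$. For $l=1,\dots,r$ in turn, the class
$$n'-e_1-\dots-e_{l-1}-(r-l)g\pmod{D_l}$$
is admissible, and we choose $e_l\in E_{j,l}$ in it.

At the last step we choose more carefully. Write $n'-e_1-\dots-e_{r-1}=c+G_jb'$ with $0\le c<G_j$. Take $\rho\in[0,R)$ with $b'-b_0-\rho\in W_j$, and use the element $e_r$ lying in $c+G_j(\rho+W_j)$. Then
$$n=Q^{\nu_j}s_f+G_jb+e_1+\dots+e_r,\qquad b\in b_0+W_j-W_j.$$
Each $e_l$ is at most $2^{j+1}$, so $5M_j\le b\le160hM_j$. By Proposition \ref{cover}, $b\in X_m+Y_m+Z_m$ for some $m$. The tags of these pieces add up to $s_f$, so $Q^{\nu_j}s_f+G_jb$ is a sum of three elements of $A_0$. We have written $n$ as a sum of $h+1$ elements of $A$, with $e_1\le2^{\varepsilon j}\le n^\varepsilon$. \qed

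\section{Sidon bases of order $3$}

\subsection{Strategy of the proof of Theorem \ref{T3}}
For $\kappa=3$ there is no spare summand to pay for the moduli $G_j$ that kept the levels apart. We turn instead to the discrete logarithm version \cite{C2} of Ruzsa's Sidon sequence \cite{R3}, which is also the starting point of \cite{P}. We restrict only boundedly many digits of each element, so that the encoding costs a constant factor.

Where \cite{P} uses a theorem of Sawin, we use random shifts that depend on the tags. To our recollection, a device of this kind has appeared in the discussion of Problem 157 in \cite{Bl}, and we claim no novelty for it.

Put $c=7/20$ and let $\eta>0$ be a small absolute constant. Terms $O(\eta)$ and $O(\eta j)$ have absolute constants; other constants may depend on $\eta$. For $i\ge i_0$ choose primes $\ell_i$ and $q_i$ with
$$2^{(1+\eta)^i}<\ell_i\le2^{(1+\eta)^i+1},\qquad q_i\asymp(\log\ell_i)^5,$$
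and a discrete logarithm $\log_i$ modulo $\ell_i$. Put
$$T_i=q_i(q_i-1),\qquad Q_i=2T_i(\ell_i-1),\qquad V_i=\prod_{i_0\le l<i}Q_l.$$
We expand integers in the mixed base with place values $V_i$. Translating the set of Lemma \ref{tags}, we find $S_i\subset(0,T_i)$ such that $S_i\cup\{0\}$ is Sidon modulo $T_i$, and every residue is the sum of at least $q_i/8$ disjoint triples from $S_i$. Each $t\in S_i$ will have a shift $\mu_i(t)\in\Z_{\ell_i-1}$.

For large $j$ let $k=k(j)$ be maximal with $10V_k\le2^j$, and put $Y=\lfloor2^j/V_k\rfloor$. Fix $D$ with $(1+\eta)^{-D}\le\eta$, and call the positions $k-D\le i<k$ \emph{active} at level $j$. Since $\log V_{i+1}\sim(1+\eta)\log V_i$, we have
\begin{equation}\label{sizes}
V_k=2^{j-O(\eta j)},\qquad V_{k-D}=2^{O(\eta j)},\qquad Q_i=2^{O(\eta j)}\quad(i\le k+1).
\end{equation}
Also $q_i\asymp j^5$ at the active positions.

Let $\mathcal P_j$ be the set of primes in $(2^{cj},2^{c(j+1)}]$. For each $f\in\mathcal P_j$ choose $y_0\in[0,V_{k-D}/2)$, $y\in[Y,10Y)$ and tags $t_i\in S_i$ at the active positions. Put
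$$a_f=y_0+\sum_{i=k-D}^{k-1}(t_i+T_ie_i)V_i+yV_k,\qquad e_i=[\log_if+\mu_i(t_i)]_{\ell_i-1}.$$
Then $a_f\asymp2^j$ and $a_f<V_{k+2}/2$.

\begin{lem}\label{sid3}
Whatever choices are made, $a_{f_1}+a_{f_2}=a_{f_3}+a_{f_4}$ implies $\{f_1,f_2\}=\{f_3,f_4\}$.
\end{lem}

\begin{proof}
Let $f_l\in\mathcal P_{j_l}$. We may assume that $j=j_1$ is the largest level and that $j_3\ge j_4$. Call a position \emph{clean} if it is active at level $j$ and differs from all the $k(j_l)$ and $k(j_l)+1$.

Let $i$ be clean. Each of the four numbers is either active at $i$ or smaller than $V_i/2$; in the second case we give it the tag $0$. In both cases its residue modulo $V_i$ is less than $V_i/2$, and its $i$-th digit is less than $Q_i/2$. So the $i$-th digits have equal sums on the two sides. Reducing modulo $T_i$ shows that the tags match. Hence both sides have equally many active terms, the shifts cancel, and the products of the active primes on the two sides are congruent modulo $\ell_i$.

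Put $u=j_2/j$. There is no clean position in $[k(j_2),k(j_4))$, so \eqref{sizes} gives $j_4\le(u+O(\eta))j$. The clean positions below $k(j_2)$ show that $f_1f_2-f_3f_4$ has a divisor of size at least $2^{(u-O(\eta))j}$. The other clean positions show that $f_1-f_3$ has a divisor of size at least $2^{(1-u-O(\eta))j}$.

If $u\ge3/5$, then $u-c(1+u)\ge1/25$. For small $\eta$ this forces $f_1f_2=f_3f_4$, and we are done. If $u<3/5$, then $1-u-c>1/20$, which forces $f_1=f_3$. The first case, applied to $2a_{f_2}=2a_{f_4}$, then gives $f_2=f_4$.
\end{proof}

Now let $y_0$, $y$ and the $t_i$ be uniformly random, independently of each other and for different $f$. The following lemma is proved in \S6.

\begin{lem}\label{shifts}
The shifts can be fixed so that, for all large $j$ and all $n\in[10\cdot2^j,20\cdot2^j)$,
$$\sum\Po(a_{f_1}+a_{f_2}+a_{f_3}=n)\gg2^{-j}|\mathcal P_j|^3,$$
where the sum runs over the three-element subsets $\{f_1,f_2,f_3\}$ of $\mathcal P_j$.
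\end{lem}

\subsection{End of the proof of Theorem \ref{T3}}
Let $C$ be a large constant. For large $j$, keep each $f\in\mathcal P_j$ independently with probability $C(j2^j)^{1/3}/|\mathcal P_j|$. This is less than $1$ because $c>1/3$. Let $A$ consist of the $a_f$ with $f$ kept. It is Sidon by Lemma \ref{sid3}. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely $A(x)\ll(x\log x)^{1/3}$.

Fix $n$ and $j$ as in Lemma \ref{shifts}. For each triple in $\mathcal P_j$ consider the event that its primes are kept and give a representation of $n$. List these events as $\Omega_1,\Omega_2,\dots$. By Lemma \ref{sid3}, two distinct overlapping triples cannot both succeed. Moreover $\Omega_l$ is independent of the family of events whose triples are disjoint from its own. Therefore
$$\Po(\Omega_l\text{ and no earlier event})\ge\Po(\Omega_l)\,\Po(\text{no earlier event}).$$
It follows that
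$$\Po(n\notin A+A+A)\le\prod_l(1-\Po(\Omega_l))\le\exp(-c_1C^3j),$$
where $c_1>0$ does not depend on $C$. For large $C$ this is summable over $n$, and the Borel--Cantelli lemma completes the proof. \qed

\section{Expected values}

\subsection{Proof of Lemma \ref{theta}}
Suppose that the levels below $j$ have been fixed, and choose $\theta$ uniformly in $[0,M_j)^2$. We omit the index $j$ where possible. Every nonzero horizontal vector $e$ considered below has entries $O(Kp)$, so $\theta\cdot e$ is uniform modulo $M$. We will take $R$ coprime to $Q$.

\emph{Conditions b) and c).} In this step the constants do not depend on $L$ or $R$. Condition b) fails with probability $O(p^3/M)=O(1/L)$.

For $i<j$, the set $\mathcal D_i$ is covered by $O(p_i)$ progressions with difference $R$ and at most $2p_i$ terms, because $Rp_i<M_i$ when $j_0$ is large. Since $G_j/G_i$ is an integer coprime to $R$, the same is true of $\{\Delta\in\Z:G_j\Delta\in G_i\mathcal D_i\}$. So c) requires each $\theta\cdot e$, with $e\in\mathcal E_j$, to avoid $O(p_i(p_i+p_j))$ residues for each $i<j$. As $p_i\asymp2^{\gamma i}L^{-1/3}$, it fails with probability
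$$\ll\sum_{i<j}\frac{p_jp_i(p_i+p_j)}{Lp_j^3}\ll\frac1L.$$
Fix $L$ so that b) and c) both hold with probability at least $3/4$.

\emph{Condition a).} Let $\mathcal V$ be the set of primitive vectors in $[1,H/5]^2$, and put $\ell=R\lfloor p/5\rfloor$. Two distinct vectors of $\mathcal V$ have a nonzero determinant smaller than $M$. So the residues $\theta\cdot e$, with $e\in\mathcal V$, are pairwise independent. For a fixed residue $b$, the number of $e\in\mathcal V$ with $b\in\theta\cdot e+[0,\ell)$ has mean
$$\mu=|\mathcal V|\ell/M\gg R/(K^4L),$$
with an absolute constant, and variance at most $\mu$. It vanishes with probability at most $1/\mu$.

By Markov's inequality, with probability at least $1-2/\mu$ the set $\Gamma=\{\theta\cdot e:e\in\mathcal V\}+[0,\ell)$ contains more than half of $\Z_M$. In that case $\Gamma-\Gamma=\Z_M$. Every integer in $(-\ell,\ell)$ has the form $Rv+\rho$ with $|v|\le p/5$ and $0\le\rho<R$, so a) follows. Fix $R$, coprime to $Q$, so large that $\mu\ge8$.

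\emph{Condition d).} Allowing all labels, there are $O(2^{\gamma j})$ potential elements of level $j$. Each has the form $c'+G_j[\theta\cdot e+c'']_M$, where $e\ne0$ is its horizontal part and $c',c''$ do not depend on $\theta$. Pair it with an element of a lower level, or with a potential element of level $j$ that has a different horizontal part. The two are within $Y$ of each other with probability at most $(2Y/G_j+1)/M$. Hence the expected number of such pairs within $Y$ is $O(1+2^{(2\gamma-1)j}Y)$.

For any labelling, only $O(1)$ pairs of distinct elements of level $j$ have the same horizontal part, since the parabolas project injectively into $2K+1$ distinct lines. By Markov's inequality, the following holds with probability $1-O(1/j)$, for all labellings at once. For every power of two $Y\le2^j$, the number of pairs of distinct elements within $Y$ of each other, whose higher level is $j$, is at most
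\begin{equation}\label{close}
j^2(1+2^{(2\gamma-1)j}Y).
\end{equation}

For large $j_0$ we can therefore choose $\theta$ satisfying a), b), c) and \eqref{close}. We then choose the labels by Proposition \ref{cover}, and pass to the next level.

To deduce d), we may assume that $Y$ is a power of two. The levels with $2^j<Y$ contribute $O(Y^{2\gamma})$ pairs. If $j$ exceeds a large multiple of $\log Y$, both members of a close pair have level $j-O(1)$. They are then divisible by a power of $Q$ larger than $Y$, so there is no such pair. Summing \eqref{close} over the remaining $j$ gives $O(Y^{2\gamma}\log^2Y)$. \qed

\subsection{Proof of Lemma \ref{shifts}}
Working upwards from the lowest position, write
$$n=n_0+\sum_{i=k-D}^{k-1}n_iV_i+n_*V_k,$$
with $V_{k-D}/4\le n_0<5V_{k-D}/4$ and $Q_i/4\le n_i<5Q_i/4$. Then $9Y\le n_*\le22Y$. For three distinct primes, the three values of $y_0$ add up to $n_0$ and the three values of $y$ add up to $n_*$ with probability $\gg1/(V_{k-D}Y)$.

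Let $Z\asymp j^5$ be the minimum of $\lfloor q_i/8\rfloor$ over the active $i$. At each active position fix $Z$ disjoint ordered triples of tags with sum congruent to $n_i$ modulo $T_i$, indexed by $\Z_Z$. A vector $z\in\Z_Z^D$ selects one triple at each position. Let $F_z$ count the ordered triples of distinct primes of $\mathcal P_j$ whose $i$-th digits add up to $n_i$ at every active position, when they are given the selected tags.

Choose all the shifts independently and uniformly, and let $\Lambda$ be the product of the active $\ell_i$. At position $i$, the three values $e_i$ must have a prescribed sum, which lies between $(\ell_i-1)/2-3$ and $5(\ell_i-1)/2$. They are independent and uniform in $[0,\ell_i-1)$, because the three tags are distinct. Hence
$$\mathbb E F_z\gg|\mathcal P_j|^3/\Lambda.$$
On the other hand, for any shifts, these conditions determine $f_1f_2f_3$ modulo $\Lambda$. As $\Lambda\le2^j$ and $3c>1$, we always have
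$$F_z\ll2^{3cj}/\Lambda\ll j^3|\mathcal P_j|^3/\Lambda.$$

Split $\Z_Z^D$ into the cosets of the diagonal subgroup. The $Z$ variables $F_z$ in one coset depend on disjoint sets of shifts, so they are independent. By Chernoff's inequality for bounded nonnegative variables, their sum falls below half its mean with probability at most $\exp(-c_2Z/j^3)$, for some $c_2>0$. Since $Z/j^3\asymp j^2$, this is summable over the cosets, the $O(2^j)$ values of $n$, and $j$. By the Borel--Cantelli lemma we can fix the shifts so that, for all large $n$,
$$\sum_zF_z\gg Z^D|\mathcal P_j|^3/\Lambda.$$

An ordered triple of primes receives the tags selected by $z$ with probability at least $\prod_iq_i^{-3}$, and these events are disjoint for different $z$. Since $Z\asymp q_i$ and $Q_i\asymp q_i^2\ell_i$, the sum in the lemma is
$$\gg\frac{|\mathcal P_j|^3}{V_{k-D}Y\prod_iq_i^2\ell_i}\gg\frac{|\mathcal P_j|^3}{V_kY}\ge2^{-j}|\mathcal P_j|^3.\qquad\qed$$

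\begin{thebibliography}{99}
\bibitem{Bl} T. F. Bloom, \emph{Erd\H os problems}, Problem 157, www.erdosproblems.com.
\bibitem{Ca} J. W. S. Cassels, \emph{\"Uber Basen der nat\"urlichen Zahlenreihe}, Abh. Math. Sem. Univ. Hamburg 21 (1957).
\bibitem{C} J. Cilleruelo, \emph{Sidon basis}, arXiv:1304.5351; published as \emph{On Sidon sets and asymptotic bases}, Proc. London Math. Soc. 111 (2015).
\bibitem{C2} J. Cilleruelo, \emph{Infinite Sidon sequences}, Adv. Math. 255 (2014).
\bibitem{DP} J.-M. Deshouillers and A. Plagne, \emph{A Sidon basis}, Acta Math. Hungar. 123 (2009).
\bibitem{ESS} P. Erd\H os, A. S\'ark\"ozy and V. T. S\'os, \emph{On additive properties of general sequences}, Discrete Math. 136 (1994).
\bibitem{HW} D. Haussler and E. Welzl, \emph{$\varepsilon$-nets and simplex range queries}, Discrete Comput. Geom. 2 (1987).
\bibitem{K} S. Z. Kiss, \emph{On Sidon sets which are asymptotic bases}, Acta Math. Hungar. 128 (2010).
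\bibitem{KRS} S. Z. Kiss, E. Rozgonyi and C. S\'andor, \emph{On Sidon sets which are asymptotic bases of order 4}, Funct. Approx. Comment. Math. 51 (2014).
\bibitem{N} W. Niu, \emph{An asymptotic Sidon basis of order $3-\eta$}, arXiv:2607.11351.
\bibitem{P} C. Pilatte, \emph{A solution to the Erd\H os--S\'ark\"ozy--S\'os problem on asymptotic Sidon bases of order 3}, Compos. Math. 160 (2024).
\bibitem{Ra} D. Raikov, \emph{\"Uber die Basen der nat\"urlichen Zahlenreihe}, Mat. Sbornik 2(44) (1937).
\bibitem{R1} I. Z. Ruzsa, \emph{A just basis}, Monatsh. Math. 109 (1990).
\bibitem{R2} I. Z. Ruzsa, \emph{Solving a linear equation in a set of integers I}, Acta Arith. 65 (1993).
\bibitem{R3} I. Z. Ruzsa, \emph{An infinite Sidon sequence}, J. Number Theory 68 (1998).
\bibitem{St} A. St\"ohr, \emph{Eine Basis $h$-ter Ordnung f\"ur die Menge aller nat\"urlichen Zahlen}, Math. Z. 42 (1937).
\end{thebibliography}

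\end{document}
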